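\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cH}{\check{\mathrm{H}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\restr}{\mathord{\upharpoonright}}
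\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\dlim}{\lim\nolimits}

\title{Squares and the additivity of strong homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square principles, coherence, derived limits, strong homology, large cardinals}
\subjclass[2020]{03E05, 03E35, 03E55, 18G10, 55N07}

\begin{document}

\begin{abstract}
Strong homology is additive on the locally compact metrizable spaces of weight at most $\lambda$ exactly when the higher derived limits of a certain inverse system $\A_\lambda$ vanish, that is, when all coherent families of integer-valued functions indexed by ${}^\lambda\omega$ are trivial. We prove that $\dlim^3\A_\mu\neq 0$ whenever $\mu$ is a strong limit cardinal of countable cofinality, $2^\mu=\mu^+$, and $\square_\mu$ holds. It follows that additivity for spaces of weight at most $\beth_\omega$ implies the existence of an inner model with a measurable cardinal. We also prove that additivity for all spaces of weight less than $\beth_\omega$ is consistent relative to $\ZFC$ alone. Thus $\beth_\omega$ is the exact point at which large cardinals become necessary. These results address three questions of Bergfalk and Casarosa.
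\end{abstract}

\maketitle

\section{Introduction}

Square principles are the usual means of carrying a construction on $\omega_1$ up to a larger cardinal. The model case comes from Todorcevic's walks on ordinals \cite{Tod}. Walking along a $\square(\lambda)$-sequence produces a coherent and nontrivial family of integer-valued functions, and hence a nonzero class in the first \v{C}ech cohomology group of $\lambda$. Building on Bergfalk's higher walks \cite{Bwalks}, Lambie-Hanson and Marun \cite{LHM} introduced principles $\boxed{n}^s(\lambda)$ that do the same in degree $n$. For $n>1$, though, their functions take values in a free abelian group of rank $\lambda$, and their paper ends by explaining why integer values are much harder to obtain.

Here we show that squares do yield higher-dimensional integer-valued families in the setting that motivated much of the subject, and that they thereby control the consistency strength of a problem in algebraic topology. Given an infinite cardinal $\lambda$ and $f\in{}^\lambda\omega$, let
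\[
  I_f=\{(\xi,l)\in\lambda\times\omega\mid l\leq f(\xi)\}.
\]
The groups $\bigoplus_{I_f}\Z$, together with the restriction maps, form an inverse system $\A_\lambda$ over $({}^\lambda\omega,\leq)$. The nonzero elements of $\dlim^n\A_\lambda$ are represented by the nontrivial coherent $n$-families of integer-valued functions indexed by ${}^\lambda\omega$. Recall that a homology theory is \emph{additive} on a class of spaces if, within that class, it takes topological sums to direct sums.

\begin{fact}[Marde\v{s}i\'c--Prasolov \cite{MP}, Bannister \cite{BanAll}]\label{fact: homology}
  Strong homology is additive on the locally compact metrizable spaces of weight at most $\lambda$ if and only if $\dlim^n\A_\lambda=0$ for all $n>0$.
\end{fact}

The continuum hypothesis implies that $\dlim^1\A_\omega\neq0$ \cite{MP}. Bergfalk and Lambie-Hanson \cite{BLH} obtained a model in which $\dlim^n\A_\omega=0$ for all $n>0$, starting from a weakly compact cardinal. Together with Hru\v{s}\'ak, they then eliminated the large cardinal \cite{BHLH}. Bannister \cite{BanCohen} extended this to any one $\lambda$ fixed in advance, by adding so many Cohen reals that $\lambda$ ends up below the continuum. In degree one the value of $\lambda$ is irrelevant: if $\dlim^1\A_\omega=0$, then $\dlim^1\A_\lambda=0$ for all $\lambda$ \cite{B17}. Bergfalk and Casarosa studied the higher degrees, and asked the following \cite[Questions 8.1--8.3]{BC}.
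\begin{enumerate}[(Q1)]
  \item Is it consistent that $\dlim^n\A_\lambda=0$ for all $\lambda$ and all $n>0$?
  \item Does this already follow from the vanishing of $\dlim^n\A_\omega$ for all $n>0$?
  \item Is there, for each $n>0$, an accessible cardinal $\kappa$ such that $\dlim^n\A_\kappa=0$ implies $\dlim^n\A_\lambda=0$ for all $\lambda\geq\kappa$?
\end{enumerate}

Our first result is a nonvanishing theorem whose hypotheses concern a single singular cardinal and place no restriction on the combinatorics of the reals.

\begin{thma}
  Suppose that $\mu$ is an uncountable strong limit cardinal of countable cofinality, $2^\mu=\mu^+$, and $\square_\mu$ holds. Then $\dlim^3\A_\mu\neq0$.
\end{thma}

By the covering lemma, these hypotheses cannot fail without large cardinals.

\begin{thmb}
  If $\dlim^3\A_{\beth_\omega}=0$, then there is an inner model with a measurable cardinal. In particular, there is such an inner model if strong homology is additive on the locally compact metrizable spaces of weight at most $\beth_\omega$.
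\end{thmb}

So the statement in (Q1) is stronger in consistency than $\ZFC$, in contrast with its restriction to $\lambda=\omega$, and the answer to (Q2) is negative. Theorem A also shows that, for $n=3$, the implication in (Q3) is provable only when it is vacuous (Corollary \ref{cor: q3}).

We then prove that the cardinal $\beth_\omega$ in Theorem B is optimal.

\begin{thmc}
  There is a forcing extension of $\mathrm{L}$ in which the following are equivalent for every infinite cardinal $\lambda$:
  \begin{enumerate}
    \item $\dlim^n\A_\lambda=0$ for all $n>0$;
    \item $\lambda<\beth_\omega$.
  \end{enumerate}
\end{thmc}

The new point in Theorem C is that vanishing can be pushed past the continuum, and then past each $\beth_m$, by forcing that adds no reals.

The proof of Theorem A has a local and a global part. Locally, we use Todorcevic's function $\rho_1$ to build a $2$-cocycle on an explicit ideal on $\omega_1\times\omega\times\omega$. This cocycle is nontrivial, but becomes trivial on each initial part of the ideal. We then show that this ideal appears at stationarily many stages of any enumeration of ${}^\mu\omega$. Globally, we assemble these cocycles into a $3$-cocycle by a recursion guided by square and diamond. Recursions of this kind appear in \cite{CoO} and \cite{CLH}. The route to Theorem B, through a singular strong limit cardinal and the covering lemma, is the one Fleissner \cite{Fl} took for the normal Moore space problem. The proof of Theorem C draws on two earlier ideas: propagating trivializations from a set of generic functions \cite{Kamo,BHLH,BanCohen}, and trivializing a cocycle by subdividing simplices \cite{BLH,BBMT}.

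Section \ref{section: prelim} contains the homological preliminaries. As a by-product, we show there that $\boxed{n}^s(\lambda)$ yields a nontrivial coherent integer-valued family on $\lambda$ itself, in some degree at most $n$. Theorems A and B are proven in Section \ref{section: squares}, and Theorem C in Section \ref{section: forcing}.

\subsection{Notation and conventions}
If $C$ is a set of ordinals, then $\acc(C)$ is the set of nonzero $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma$, and $C(\tau)$ is the element $\gamma$ of $C$ with $\otp(C\cap\gamma)=\tau$. We write $S^\lambda_\kappa$ for $\{\delta<\lambda\mid\cf(\delta)=\kappa\}$. If $\vec x$ is a finite sequence, then $\vec x^{\,i}$ is the result of deleting its entry $x_i$.

We write $\Z^{(x)}$ for the group of finitely supported functions from $x$ to $\Z$. Sums and comparisons of functions are taken on the intersection of their domains, and $=^*$ denotes equality off a finite set. Finally, $\I_\lambda=\{I_f\mid f\in{}^\lambda\omega\}$.

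\section{Preliminaries on coherence and triviality}\label{section: prelim}

\begin{definition}
  Suppose that $X$ is a family of subsets of a set $\Xi$ and that $z\subseteq\Xi$. An \emph{$n$-cochain on $X$ over $z$} is a system
  \[
    \varphi=\big\langle\varphi_{\vec x}\in\Z^{(z\cap x_0\cap\dots\cap x_n)}\ \big|\ \vec x\in X^{n+1}\big\rangle .
  \]
  These form a group $C^n(X;z)$. The differential is given by $(d\varphi)_{\vec x}=\sum_i(-1)^i\varphi_{\vec x^{\,i}}$, and the resulting cohomology groups are denoted by $\cH^n(X;z)$. We omit $z$ when $z=\Xi$.
\end{definition}

The complex $C^\bullet(\I_\lambda)$ is the usual \v{C}ech complex of $\A_\lambda$, so $\dlim^n\A_\lambda\cong\cH^n(\I_\lambda)$. If $z$ is partitioned into finitely many pieces, then $C^\bullet(X;z)$ is the direct sum of the complexes over the pieces. In particular, $\cH^n(X;z)$ is a direct summand of $\cH^n(X)$. For $\kappa\leq\lambda$, this makes $\dlim^n\A_\kappa$ a direct summand of $\dlim^n\A_\lambda$.

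\begin{remark}\label{remark: families}
  An \emph{$n$-family} on $X$ is a system $h=\langle h_{\vec x}\mid\vec x\in X^n\rangle$ of arbitrary functions $h_{\vec x}:x_0\cap\dots\cap x_{n-1}\to\Z$. It is \emph{coherent} if every entry of $dh$ is finitely supported, and in this case $dh$ is an $n$-cocycle. The complex of arbitrary functions is exact in positive degrees, since at each point of $\Xi$ it is the cochain complex of a simplex. It follows that, for $n\geq2$, the cocycle $dh$ is a coboundary if and only if $h$ is \emph{trivial}, i.e., there is an $(n-1)$-family $g$ with $h_{\vec x}=^*(dg)_{\vec x}$ for all $\vec x$.
\end{remark}

We say that $Y$ \emph{refines} $X$ over $z$ if, for every $y\in Y$, the set $y\cap z$ is covered by finitely many members of $X$.

\begin{lemma}\label{lemma: refine}
  If $Y$ refines $X$ over $z$, then there are canonical homomorphisms $\cH^n(X;z)\to\cH^n(Y;z)$. They are compatible with composition, and are given by restriction if $Y\subseteq X$. Consequently:
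  \begin{enumerate}
    \item if $X$ and $Y$ refine each other over $z$, then these maps are isomorphisms;
    \item if $z$ is contained in a member of $X$, then $\cH^n(X;z)=0$ for all $n>0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each $y\in Y$, choose a function $\pi_y:y\cap z\to X$ with finite range such that $\xi\in\pi_y(\xi)$ for all $\xi$. Set
  \[
    (\pi^*\varphi)_{\vec y}(\xi)=\varphi_{\pi_{y_0}(\xi),\dots,\pi_{y_n}(\xi)}(\xi).
  \]
  This preserves finite supports and commutes with $d$. Given a second choice $\pi'$, the formula
  \[
    \sum_{j<n}(-1)^j\varphi_{\pi_{y_0}(\xi),\dots,\pi_{y_j}(\xi),\pi'_{y_j}(\xi),\dots,\pi'_{y_{n-1}}(\xi)}(\xi)
  \]
  defines a cochain homotopy between $\pi^*$ and $\pi'^*$. This gives everything but (2), which follows by applying (1) to $X$ and $\{z\}$.
\end{proof}

\begin{definition}
  A subfamily $Y\subseteq X$ is \emph{tall in $X$} if $\bigcup Y=\bigcup X$ and every infinite subset of a member of $X$ has infinite intersection with some member of $Y$.
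\end{definition}

The next lemma is a form of the propagation arguments of \cite{BHLH} and \cite{BanCohen}.

\begin{lemma}\label{lemma: propagate}
  Suppose that $n$ is a positive integer, $Y$ is tall in $X$, and $\cH^k(Y)=0$ for $0<k<n$. Then the restriction map $\cH^n(X)\to\cH^n(Y)$ is injective.
\end{lemma}

\begin{proof}
  Consider the double complex
  \[
    K^{p,q}=\prod_{\vec x\in X^{p+1}}C^q(Y;x_0\cap\dots\cap x_p),
  \]
  with total differential $D=d_X+(-1)^{p+1}d_Y$ on $K^{p,q}$. By hypothesis, $d_Y$ is exact at $K^{p,q}$ for $0<q<n$. A $0$-cocycle on $Y$ over $\bigcap\vec x$ is a function on $\bigcap\vec x$ that is finitely supported on each member of $Y$. By tallness, such a function is finitely supported. So the kernel of $d_Y$ on $K^{p,0}$ is $C^p(X)$.

  Let $\varphi$ be an $n$-cocycle on $X$ whose restriction to $Y$ is a coboundary $d\psi$. Extending $\psi$ by zero and subtracting its coboundary, we may assume that $\varphi$ vanishes on $Y^{n+1}$. For $p+q=n-1$, define $\Phi^{p,q}\in K^{p,q}$ by $\Phi^{p,q}_{\vec x,\vec y}=\varphi_{\vec x^\frown\vec y}$. The equation $d\varphi=0$ says that $D\Phi=(-1)^n\varphi\in K^{n,0}$.

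  Suppose that $p<n-1$ and that the components of $\Phi$ with first index less than $p$ are zero. Then $d_Y\Phi^{p,n-1-p}=0$, so by exactness we can remove this component as well, by subtracting $D\Lambda$ for a suitable $\Lambda\in K^{p,n-2-p}$. After finitely many such steps, we have $\Phi\in K^{n-1,0}$. Now $d_Y\Phi=0$, so $\Phi\in C^{n-1}(X)$, and $d\Phi=(-1)^n\varphi$.
\end{proof}

We pause to record a consequence for higher squares, which will not be needed later.

\begin{corollary}
  Suppose that $\lambda$ is a regular uncountable cardinal and $\boxed{n}^s(\lambda)$ holds. Then, for some $k$ with $1\leq k\leq n$, there is a $k$-family of integer-valued functions on $\lambda$ that is coherent and nontrivial modulo finite.
\end{corollary}

\begin{proof}
  Let $Y=[\lambda\times\lambda]^{<\lambda}$, and let $X$ be the family of subsets of $\lambda\times\lambda$ that are bounded in the first coordinate. By Lemma \ref{lemma: refine}, $\cH^k(Y)$ and $\cH^k(X)$ are the cohomology groups of $\lambda$ with coefficients in $\Z$ and $\Z^{(\lambda)}$, respectively. By \cite[Theorems B and C and Fact 2.3]{LHM}, we have $\cH^n(X)\neq0$. Since $Y$ is tall in $X$, Lemma \ref{lemma: propagate} implies that the groups $\cH^k(Y)$, for $1\leq k\leq n$, cannot all vanish.
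\end{proof}

\section{Squares and nontriviality}\label{section: squares}

\subsection{A cocycle on $\omega_1\times\omega\times\omega$}

Let $\Omega=\omega_1\times\omega\times\omega$. A \emph{column} of $\Omega$ is a set of the form $\{j\}\times\{k\}\times\omega$. For $i<\omega_1$ and $k<\omega$, set
\[
  P_i=(i+1)\times\omega\times\omega,\qquad Q_k=\omega_1\times(k+1)\times\omega,
\]
and let $\T$ be the family of subsets of $\Omega$ that have finite intersection with every column. Finally, set
\[
  U_i=\{P_j\mid j\leq i\}\cup\{Q_k\mid k<\omega\}\cup\T,\qquad U=\bigcup_{i<\omega_1}U_i .
\]

\begin{lemma}\label{lemma: local}
  There is a nonzero class in $\cH^2(U)$ whose restriction to $U_i$ is zero for every $i<\omega_1$.
\end{lemma}

\begin{proof}
  Fix finite-to-one functions $e_i:i+1\to\omega$, for $i<\omega_1$, such that $e_j=^*e_i$ whenever $j<i$. For example, let $e_i=\rho_1(\cdot,i+1)$ (see \cite[\S 2.2]{Tod}). Let $\chi_i:\Omega\to\Z$ be the characteristic function of the set
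  \[
    \{(j,k,l)\in P_i\mid e_i(j)\leq k\}.
  \]
  The support of $\chi_i\restr Q_k$ consists of finitely many columns. For $j<i$, so does the support of $(\chi_i-\chi_j)\restr P_j$. Hence, for all $T\in\T$, $k<\omega$, and $j\leq i<\omega_1$,
  \begin{equation}\label{eq: chi}
    \chi_i=^*0\text{ on }Q_k\cap T\qquad\text{and}\qquad\chi_i=^*\chi_j\text{ on }P_j\cap T.
  \end{equation}

  Define a $2$-family $h$ on $U$ by setting
  \[
    h_{P_i,T}=-h_{T,P_i}=\chi_i\restr(P_i\cap T)
  \]
  for $i<\omega_1$ and $T\in\T$, and letting all other entries be zero. Since $h$ is antisymmetric, it suffices to check coherence on triples of the following three forms. On $(P_i,T,T')$, $dh$ is zero. On $(P_j,P_i,T)$, it equals $\chi_i-\chi_j$. On $(P_i,Q_k,T)$, it equals $-\chi_i$. So $h$ is coherent by \eqref{eq: chi}.

  The restriction of $h$ to $U_i$ is trivial. Indeed, let $g_T=\chi_i\restr T$ for $T\in\T$, and let $g_y=0$ for all other $y\in U_i$. By \eqref{eq: chi}, we have $h_{y,z}=^*g_z-g_y$ for all $y,z\in U_i$.

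  Now suppose that $\langle g_y\mid y\in U\rangle$ satisfies $h_{y,z}=^*g_z-g_y$ for all $y,z\in U$. Define $q:\Omega\to\Z$ by $q(j,k,l)=g_{Q_k}(j,k,l)$. The functions $g_{Q_k}$ agree with one another modulo finite, so $q=^*g_{Q_k}$ for every $k$. Subtracting $q$ from every $g_y$, we may assume that $g_{Q_k}=^*0$ for all $k$. Since $h_{Q_k,y}=0$, every $g_y$ is then finitely supported on every $Q_k$. In particular, every $g_y$ has countable support.

  For each $(j,k)\in\omega_1\times\omega$, choose $l(j,k)<\omega$ such that $g_{P_j}(j,k,l(j,k))=0$. Set
  \[
    T=\{(j,k,l(j,k))\mid j<\omega_1,\ k<\omega\}\in\T.
  \]
  Choose $j<\omega_1$ that is not the first coordinate of any point in the support of $g_T$. At each of the infinitely many points $(j,k,l(j,k))$ with $k\geq e_j(j)$, the function $h_{P_j,T}$ has value $1$ and $g_T-g_{P_j}$ has value $0$. This is a contradiction, so $h$ is nontrivial. By Remark \ref{remark: families}, the class of $dh$ is as required.
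\end{proof}

\subsection{Finding the cocycle below a singular cardinal}

By a \emph{coherent $C$-sequence} on $\mu^+$ we mean a sequence $\langle C_\delta\mid\delta\in\acc(\mu^+)\rangle$ such that each $C_\delta$ is club in $\delta$ and $C_\gamma=C_\delta\cap\gamma$ for all $\gamma\in\acc(C_\delta)$. We will prove the following strengthening of Theorem A. Its square hypothesis follows from $\square_\mu$. It also follows from the hypothesis used in \cite[Lemma 3.8]{LHM} to derive $\boxed{2}^s(\mu^+)$.

\begin{theorem}\label{thm: nonvanishing}
  Suppose that $\mu$ is an uncountable strong limit cardinal of countable cofinality and $2^\mu=\mu^+$. Suppose also that there is a coherent $C$-sequence on $\mu^+$ for which the set $\{\delta\in S^{\mu^+}_{\omega_1}\mid\otp(C_\delta)<\delta\}$ is stationary. Then $\dlim^3\A_\mu\neq0$.
\end{theorem}

We work under these hypotheses until the end of the proof. By Fodor's lemma, fix $\tau$ such that
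\[
  S_0=\{\delta\in S^{\mu^+}_{\omega_1}\mid\otp(C_\delta)=\tau\}
\]
is stationary. Fix an injective enumeration $\langle f_\beta\mid\beta<\mu^+\rangle$ of ${}^\mu\omega$, and set $X_\delta=\{I_{f_\beta}\mid\beta<\delta\}$ for $\delta\leq\mu^+$. If $\gamma\leq\delta$ and $\psi$ is a cochain on $X_\delta$, then we write $\psi\restr\gamma$ for its restriction to $X_\gamma$.

\begin{lemma}\label{lemma: copies}
  There is a club $E\subseteq\mu^+$ such that, for every $\delta\in S_0\cap E$, there are a set $x_\delta$ contained in a member of $\I_\mu$ and a $2$-cocycle $\theta_\delta$ on $X_\delta$ with the following properties:
  \begin{enumerate}
    \item $\theta_\delta$ is not a coboundary over $x_\delta$;
    \item $\theta_\delta\restr\gamma$ is a coboundary for every $\gamma<\delta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first fix the following objects:
  \begin{itemize}
    \item an increasing sequence $\langle\mu_k\mid k<\omega\rangle$ of uncountable cardinals, cofinal in $\mu$;
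    \item pairwise disjoint sets $B_{i,k}\subseteq\mu$, for $i<\omega_1$ and $k<\omega$, with $|B_{i,k}|=(2^{\mu_k})^+$, which we call \emph{blocks};
    \item for each $\gamma<\mu^+$, an increasing sequence $\langle N^\gamma_k\mid k<\omega\rangle$ of sets with union $\gamma$ such that $|N^\gamma_k|\leq\mu_k$;
    \item an increasing sequence $\langle\tau_i\mid i<\omega_1\rangle$ of nonzero limit ordinals, cofinal in $\tau$.
  \end{itemize}
  Suppose that $i<\omega_1$, $k<\omega$, and $N\subseteq\mu^+$ has size at most $\mu_k$. As $\xi$ ranges over $B_{i,k}$, the sequence $\langle f_\beta(\xi)\mid\beta\in N\rangle$ takes at most $2^{\mu_k}$ values. We can therefore fix distinct ordinals $\xi(i,k,N,l)\in B_{i,k}$, for $l<\omega$, on which $f_\beta$ is constant for every $\beta\in N$.

  Given $\delta\in S_0$, set $\delta_i=C_\delta(\tau_i)$ and $N_{i,k}=\bigcup_{j\leq i}N^{\delta_j}_k$. Let $x_\delta$ be the range of the injection
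  \[
    \Omega\to\mu\times\omega,\qquad(i,k,l)\mapsto(\xi(i,k,N_{i,k},l),\,l).
  \]
  Distinct points of $x_\delta$ have distinct first coordinates, so $x_\delta$ is contained in a member of $\I_\mu$. We identify $\Omega$ with $x_\delta$, so that $U$ becomes a family of subsets of $x_\delta$.

  \begin{claim}\label{claim: small}
    For every $\delta\in S_0$ and $i<\omega_1$, $X_{\delta_i}$ refines $U_i$ over $x_\delta$.
  \end{claim}

  \begin{proof}
    Fix $\beta<\delta_i$, and choose $k_0$ with $\beta\in N^{\delta_i}_{k_0}$. If $j\geq i$ and $k\geq k_0$, then $\beta\in N_{j,k}$. So $f_\beta$ is constant on the first coordinates of the points in column $(j,k)$, and $I_{f_\beta}$ has finite intersection with that column. Thus $(I_{f_\beta}\cap x_\delta)\setminus(P_i\cup Q_{k_0})\in\T$.
  \end{proof}

  \begin{claim}\label{claim: large}
    There is a club $E\subseteq\mu^+$ such that $U$ refines $X_\delta$ over $x_\delta$ for every $\delta\in S_0\cap E$.
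  \end{claim}

  \begin{proof}
    Consider the functions in ${}^\mu\omega$ of the following two kinds:
    \begin{itemize}
      \item those that, for some $k$, vanish outside $\bigcup\{B_{i,k'}\mid i<\omega_1,\ k'\leq k\}$;
      \item those that are constant on each block and vanish outside the blocks.
    \end{itemize}
    Since $\mu$ is a strong limit, there are only $\mu$ such functions, so they are all enumerated before some $\gamma^*<\mu^+$. For any $\delta\in S_0$, each $Q_k$ is contained in $I_f$ for some $f$ of the first kind, and each $T\in\T$ is contained in $I_f$ for some $f$ of the second kind.

    It remains to cover the sets $P_i$. As a subset of $\mu\times\omega$, $P_i$ is determined by $\langle\delta_j\mid j\leq i\rangle$. By coherence, $C_{\delta_i}=C_\delta\cap\delta_i$, so $\otp(C_{\delta_i})=\tau_i$ and $\delta_j=C_{\delta_i}(\tau_j)$ for all $j<i$. Hence $P_i$ is determined by the ordinal $\delta_i$ alone. We can thus find a function $b:\mu^+\to\mu^+$ such that $P_i\subseteq I_{f_{b(\delta_i)}}$ for all $\delta\in S_0$ and $i<\omega_1$. Let $E$ be the set of closure points of $b$ above $\gamma^*$.
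  \end{proof}

  Fix $\delta\in S_0\cap E$. By the two claims, $X_\delta$ and $U$ refine each other over $x_\delta$. By Lemma \ref{lemma: refine}, the class from Lemma \ref{lemma: local} maps to a nonzero class in $\cH^2(X_\delta;x_\delta)$. Let $\theta_\delta$ be a representative, extended by zero outside $x_\delta$. Then (1) holds. If $\gamma\leq\delta_i$, then Claim \ref{claim: small} shows that the map $\cH^2(U)\to\cH^2(X_\gamma;x_\delta)$ factors through $\cH^2(U_i)$. This gives (2).
\end{proof}

\subsection{The global construction}

We use the following theorem of Shelah.

\begin{fact}[\cite{Sh}]\label{fact: diamond}
  If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\{\delta<\mu^+\mid\cf(\delta)\neq\cf(\mu)\}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm: nonvanishing}]
  Let $S=S_0\cap E$, and fix $x_\delta$ and $\theta_\delta$ for $\delta\in S$ as in Lemma \ref{lemma: copies}. Set $C'_\delta=C_\delta$ if $\otp(C_\delta)\leq\tau$, and $C'_\delta=C_\delta\setminus(C_\delta(\tau)+1)$ otherwise. This is again a coherent $C$-sequence, and $\acc(C'_\delta)\cap S=\emptyset$ for all $\delta$.

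  A $2$-cochain on $\I_\mu$ can be regarded as a function from $(\mu^+)^3$ into a set of size $\mu$. By Fact \ref{fact: diamond}, there are therefore cochains $\Psi_\delta\in C^2(X_\delta)$, for $\delta\in S$, such that every $\Psi\in C^2(\I_\mu)$ satisfies $\Psi\restr\delta=\Psi_\delta$ for some $\delta\in S$.

  Given two $2$-cochains on the same family, write $\psi\sim\psi'$ if $\psi-\psi'$ is a coboundary. We recursively construct $\psi^\delta\in C^2(X_\delta)$, for $\delta<\mu^+$, so that the following hold for all $\gamma<\delta$:
  \begin{enumerate}[(a)]
    \item $(d\psi^\delta)\restr\gamma=d\psi^\gamma$;
    \item if $\gamma\notin S$, then $\psi^\delta\restr\gamma\sim\psi^\gamma$;
    \item if $\delta$ is a limit ordinal and $\gamma\in\acc(C'_\delta)$, then $\psi^\delta\restr\gamma=\psi^\gamma$.
  \end{enumerate}
  We start with the empty cochain $\psi^0$.

  Suppose first that $\psi^\delta$ is given. If $\delta\notin S$, let $\psi^{\delta+1}$ be the extension of $\psi^\delta$ by zero. If $\delta\in S$, use Lemma \ref{lemma: copies}(1) to choose $\varepsilon_\delta\in\{0,1\}$ such that
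  \begin{equation}\label{eq: twist}
    \Psi_\delta-\psi^\delta-\varepsilon_\delta\theta_\delta\ \text{ is not a coboundary on }X_\delta\text{ over }x_\delta .
  \end{equation}
  Then let $\psi^{\delta+1}$ be the extension of $\psi^\delta+\varepsilon_\delta\theta_\delta$ by zero. Requirement (a) is preserved because $\theta_\delta$ is a cocycle, and (b) is preserved by Lemma \ref{lemma: copies}(2).

  Suppose next that $\delta$ is a limit ordinal and $\acc(C'_\delta)$ is unbounded in $\delta$. By (c) and coherence, the cochains $\psi^\gamma$ for $\gamma\in\acc(C'_\delta)$ extend one another. Their union $\psi^\delta$ satisfies (a)--(c).

  Suppose finally that $\delta$ is a limit ordinal and $\acc(C'_\delta)$ is bounded in $\delta$, so that $\cf(\delta)=\omega$. Let $\gamma_0=\max(\acc(C'_\delta)\cup\{0\})$, and note that $\gamma_0\notin S$. Choose successor ordinals $\gamma_1<\gamma_2<\cdots$ above $\gamma_0$ and cofinal in $\delta$. We define cochains $\sigma_m\sim\psi^{\gamma_m}$ on $X_{\gamma_m}$, beginning with $\sigma_0=\psi^{\gamma_0}$. Given $\sigma_m$, requirement (b) yields a $1$-cochain $\eta$ on $X_{\gamma_m}$ such that
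  \[
    \psi^{\gamma_{m+1}}\restr\gamma_m-\sigma_m=d\eta .
  \]
  Extend $\eta$ by zero to $X_{\gamma_{m+1}}$ and set $\sigma_{m+1}=\psi^{\gamma_{m+1}}-d\eta$. Then $\sigma_{m+1}$ extends $\sigma_m$, and $\psi^\delta=\bigcup_m\sigma_m$ satisfies (a)--(c). This completes the construction.

  By (a), $\varphi=\bigcup_{\delta<\mu^+}d\psi^\delta$ is a $3$-cocycle on $\I_\mu$. Suppose toward a contradiction that $\varphi=d\Psi$, and fix $\delta\in S$ with $\Psi\restr\delta=\Psi_\delta$. Choose $\zeta>\delta+1$ such that $x_\delta$ is contained in a member of $X_\zeta$. Then $\Psi\restr\zeta-\psi^\zeta$ is a cocycle on $X_\zeta$, so by Lemma \ref{lemma: refine}(2) it is a coboundary over $x_\delta$. Its restriction $\Psi_\delta-\psi^\zeta\restr\delta$ is then also a coboundary over $x_\delta$. Applying (b) to $\delta+1\notin S$, we obtain
  \[
    \psi^\zeta\restr\delta\sim\psi^{\delta+1}\restr\delta=\psi^\delta+\varepsilon_\delta\theta_\delta .
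  \]
  This contradicts \eqref{eq: twist}. Hence $\varphi$ represents a nonzero element of $\dlim^3\A_\mu$.
\end{proof}

\subsection{Consequences}

The following is a standard consequence of the Dodd--Jensen covering lemma, together with the fact that $\mathsf{GCH}$ and square hold in the core model.

\begin{fact}[\cite{DJ}; see also \cite{Mit}]\label{fact: covering}
  If there is no inner model with a measurable cardinal, then $2^\mu=\mu^+$ and $\square_\mu$ hold for every singular strong limit cardinal $\mu$.
\end{fact}

Theorem B follows by applying Theorem A to $\mu=\beth_\omega$ and appealing to Facts \ref{fact: covering} and \ref{fact: homology}.

\begin{remark}\label{remark: strength}
  The lower bound can be raised. If $\dlim^3\A_{\beth_\omega}=0$, then either the singular cardinal hypothesis or square fails at $\beth_\omega$. By Gitik \cite{Git}, the first alternative has at least the consistency strength of a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$. By Steel \cite{St}, the second implies determinacy in $\mathrm{L}(\mathbb{R})$, which is stronger still. So Mitchell order $\kappa^{++}$ is a lower bound in either case.
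\end{remark}

\begin{corollary}\label{cor: q3}
  For every infinite cardinal $\kappa$, there is a forcing extension in which all of the groups $\dlim^n\A_\kappa$ are unchanged and $\dlim^3\A_\lambda\neq0$ for all sufficiently large $\lambda$.
\end{corollary}

\begin{proof}
  Let $\mu>2^\kappa$ be a strong limit cardinal of countable cofinality. Add a Cohen subset of $\mu^+$, which forces $2^\mu=\mu^+$, and then add a $\square_\mu$-sequence by initial segments. This adds no $\mu$-sequences of ordinals, so $\mu$ remains a strong limit and the complex $C^\bullet(\I_\kappa)$ is unchanged. Now apply Theorem A.
\end{proof}

\section{Vanishing below $\beth_\omega$}\label{section: forcing}

To prove Theorem C, we will add small families of functions that witness the vanishing of $\dlim^n\A_\lambda$ in a way that survives further closed forcing.

\begin{definition}
  A family $X\subseteq\I_\lambda$ is \emph{$n$-acyclic} if it is tall in $\I_\lambda$ and $\cH^k(X)=0$ for $0<k\leq n$. It is \emph{acyclic} if it is $n$-acyclic for all $n<\omega$.
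\end{definition}

\begin{lemma}\label{lemma: witness}
  Suppose that $X\subseteq\I_\lambda$ is $n$-acyclic.
  \begin{enumerate}
    \item Every family $X'$ with $X\subseteq X'\subseteq\I_\lambda$ is $n$-acyclic. In particular, $\dlim^k\A_\lambda=0$ for $0<k\leq n$.
    \item If $\nu$ is regular and uncountable and $|X|<\nu$, then $X$ remains $n$-acyclic after any $\nu$-closed forcing.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item (1) follows from Lemma \ref{lemma: propagate}. For (2), note that the forcing adds no cochains on $X$ and no countable subsets of $\lambda\times\omega$, and that tallness need only be checked on countable sets.
\end{proof}

\subsection{A subdivision lemma}

Fix a positive integer $n$ and a family of sets $Y$. A \emph{vertex} is a pair $(j,y)$ with $j\in\{*,0,\dots,n\}$ and $y\in Y$. We call $y$ its \emph{label}. If $j\neq*$, then we say that the vertex is \emph{colored}, with color $j$. A finite tuple of vertices is \emph{admissible} if it does not contain two distinct colored vertices of the same color. We identify each $y\in Y$ with the uncolored vertex $(*,y)$.

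\begin{lemma}\label{lemma: subdivide}
  Let $\varphi$ be an $n$-cocycle on $Y$ over $z$. Suppose that $\varphi$ extends to a system $\tilde\varphi$, indexed by the admissible $(n+1)$-tuples $\vec v$, such that:
  \begin{enumerate}
    \item $\tilde\varphi_{\vec v}$ is a finitely supported function on the intersection of $z$ with the labels of the vertices in $\vec v$;
    \item $\sum_i(-1)^i\tilde\varphi_{\vec v^{\,i}}=0$ for every admissible $(n+2)$-tuple $\vec v$;
    \item $\tilde\varphi_{\vec v}=0$ whenever every vertex in $\vec v$ is colored.
  \end{enumerate}
  Then $\varphi$ is a coboundary over $z$.
\end{lemma}

\begin{proof}
  For a nonempty tuple $\vec y$ from $Y$, let $K(\vec y)$ be the simplicial complex of admissible sets of vertices whose labels occur in $\vec y$. Let $K_0(\vec y)$ be the subcomplex spanned by the colored vertices. The complex $K(\vec y)$ is a cone with apex $(*,y_0)$, so its reduced homology vanishes. The complex $K_0(\vec y)$ is a join of $n+1$ nonempty discrete sets, so its reduced homology vanishes in degrees less than $n$. We work with ordered chains.

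  By recursion on $k\leq n$, we choose, for each $\vec y\in Y^{k+1}$, a $k$-chain $s(\vec y)$ in $K_0(\vec y)$ and a $(k+1)$-chain $t(\vec y)$ in $K(\vec y)$. Extending $s$ and $t$ linearly, we require that
  \[
    \partial s(\vec y)=s(\partial\vec y)\qquad\text{and}\qquad\partial t(\vec y)=\vec y-s(\vec y)-t(\partial\vec y).
  \]
  For $k=0$, we let $s(y)$ be the vertex $(0,y)$ and read $\partial y$ as $0$. At every step the right-hand sides are reduced cycles, so the choices are possible.

  Extend $\tilde\varphi$ linearly to $n$-chains. For $\vec y\in Y^n$, let $\psi_{\vec y}$ be the restriction of $\tilde\varphi(t(\vec y))$ to $z\cap\bigcap\vec y$. By (1), this defines an $(n-1)$-cochain on $Y$ over $z$. For $\vec y\in Y^{n+1}$, we then have, on $z\cap\bigcap\vec y$,
  \[
    (d\psi)_{\vec y}=\tilde\varphi(t(\partial\vec y))=\tilde\varphi(\vec y)-\tilde\varphi(s(\vec y))-\tilde\varphi(\partial t(\vec y))=\varphi_{\vec y},
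  \]
  where the last equality uses (2) and (3).
\end{proof}

\subsection{Stepping up}

We need Kuratowski's free set theorem.

\begin{fact}[{see \cite[\S 46]{EHMR}}]\label{fact: free}
  Suppose that $\kappa$ is an infinite cardinal, $n$ is a positive integer, $|R|\geq\kappa^{+(n+1)}$, and $F$ assigns a set of size at most $\kappa$ to each member of $[R]^n$. Then there is $u\in[R]^{n+1}$ such that $a\notin F(u\setminus\{a\})$ for all $a\in u$.
\end{fact}

Let $\Fn(J,\omega,\nu)$ be the poset of partial functions from $J$ to $\omega$ of size less than $\nu$. If $\nu$ is regular and $\nu^{<\nu}=\nu$, then this poset is $\nu$-closed and $\nu^+$-cc, so it preserves cofinalities.

\begin{theorem}\label{thm: step}
  Suppose that $\nu$ is an infinite regular cardinal with $\nu^{<\nu}=\nu$. If $\nu>\omega$, suppose also that $\I_\nu$ has an acyclic subfamily of size less than $\nu$. Let $\lambda\geq\nu^{+\omega}$ be a cardinal. Then $\P=\Fn(\lambda\times\lambda,\omega,\nu)$ forces that $\I_\lambda$ has an acyclic subfamily of size $\nu^{+\omega}$.
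\end{theorem}

\begin{proof}
  Let $G$ be $\P$-generic over $V$. For $\alpha<\lambda$, define $c_\alpha\in{}^\lambda\omega$ by $c_\alpha(\xi)=(\bigcup G)(\alpha,\xi)$. For $S\subseteq\lambda$ in $V$, let $X_S=\{I_{c_\alpha}\mid\alpha\in S\}$. We index cochains on $X_S$ by tuples from $S$.

  \begin{claim}\label{claim: basic}
    Suppose that $|S|>\nu$. Then, in $V[G]$:
    \begin{enumerate}
      \item $X_S$ is tall in $\I_\lambda$;
      \item $\cH^n(X_S;Z\times\omega)=0$ for all $n>0$ and all $Z\in[\lambda]^{<\nu}$.
    \end{enumerate}
  \end{claim}

  \begin{proof}
    If $Z\in[\lambda]^{<\nu}$, then $Z$ and all functions from $Z$ to $\omega$ lie in $V$. By genericity, each such function equals $c_\alpha\restr Z$ for some $\alpha\in S$. It follows that $X_S$ covers $\lambda\times\omega$, and that $X_S$ and $\I_\lambda$ refine each other over $Z\times\omega$.

    Suppose that $\nu>\omega$. Taking $Z$ countable gives (1). By Lemma \ref{lemma: witness}, we have $\dlim^n\A_\nu=0$ in $V[G]$ for all $n>0$. Since $|Z|<\nu$, this gives (2).

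    Suppose instead that $\nu=\omega$, and let $y$ be a countably infinite subset of a member of $\I_\lambda$. By the chain condition, there is $\alpha\in S$ such that $c_\alpha$ is generic over an intermediate model containing $y$. The projection of $y$ to $\lambda$ is infinite, so $y\cap I_{c_\alpha}$ is infinite. This gives (1). For (2), note that $Z$ is finite, so $\I_\lambda$ and the family of singletons refine each other over $Z\times\omega$. The complex of the family of singletons is the product of the complexes of the individual points, and is therefore exact in positive degrees.
  \end{proof}

  Define $\kappa_0=\nu^+$ and $\kappa_n=\kappa_{n-1}^{+(n+1)}$ for $n>0$. We will show by induction on $n$ that $X_S$ is $n$-acyclic whenever $S\in V$ has size $\kappa_n$. Since every $\kappa_n$ is less than $\nu^{+\omega}$, Lemma \ref{lemma: witness}(1) will then imply that $X_{\nu^{+\omega}}$ is acyclic.

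  The case $n=0$ is Claim \ref{claim: basic}(1). Suppose that $n>0$ and $|S|=\kappa_n$, and fix $S'\subseteq S$ in $V$ of size $\kappa_{n-1}$. Then $X_{S'}$ is $(n-1)$-acyclic, and hence so is $X_S$. Let $\varphi$ be an $n$-cocycle on $X_S$. By Lemma \ref{lemma: propagate}, it suffices to show that its restriction to $X_{S'}$ is a coboundary.

  \smallskip
  \emph{Step 1: choosing free indices.}
  Fix a name $\dot\varphi$ for $\varphi$ that the empty condition forces to be an $n$-cocycle on $X_S$. Extending by zero, we regard each $\varphi_{\vec\alpha}$ as an element of $\Z^{(\lambda\times\omega)}$, and hence of $V$. For each $\vec\alpha\in S^{n+1}$, fix a maximal antichain deciding $\dot\varphi_{\vec\alpha}$. Let $\supp(\vec\alpha)$ be the set of first coordinates of pairs in the domains of the conditions in this antichain. Then $|\supp(\vec\alpha)|\leq\nu$, and the value of $\dot\varphi_{\vec\alpha}$ depends only on the generic functions with indices in $\supp(\vec\alpha)$.

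  Working in $V$, apply Fact \ref{fact: free} to $R=S\setminus S'$ and the map
  \[
    F(w)=\bigcup\{\supp(\vec\alpha)\mid\vec\alpha\in(S'\cup w)^{n+1}\}.
  \]
  We obtain a set $u=\{a_0,\dots,a_n\}\subseteq S\setminus S'$ of size $n+1$ such that, for all $j\leq n$ and $\vec\alpha\in(S'\cup u)^{n+1}$,
  \begin{equation}\label{eq: free}
    \text{if }a_j\text{ does not occur in }\vec\alpha,\text{ then }a_j\notin\supp(\vec\alpha).
  \end{equation}

  Choose $p\in G$ deciding $\dot\varphi_{\vec\alpha}$ for each of the finitely many $\vec\alpha\in u^{n+1}$. Choose $Z\in[\lambda]^{<\nu}$ such that the domain of $p$ is contained in $\lambda\times Z$ and the supports of the decided values are contained in $Z\times\omega$. For $\varepsilon\in{}^{n+1}2$, set
  \[
    L_\varepsilon=\{\xi\in\lambda\setminus Z\mid c_{a_j}(\xi)\equiv\varepsilon_j\ (\mathrm{mod}\ 2)\text{ for all }j\leq n\}.
  \]
  The set $Z$ and the sets $L_\varepsilon$ form a finite partition of $\lambda$. By Claim \ref{claim: basic}(2), the restriction of $\varphi$ to $X_{S'}$ is a coboundary over $Z\times\omega$. So we may fix $\varepsilon$, and it remains to show that this restriction is a coboundary over $z=L_\varepsilon\times\omega$.

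  \smallskip
  \emph{Step 2: modifying the generic.}
  In $V$, for $m<\omega$ and $e<2$, fix a permutation $\pi_{m,e}$ of $\omega$ that sends every number of parity $e$ to a number at least $m$. For $j\leq n$ and $\beta\in S'$, define
  \[
    c_j^\beta(\xi)=
    \begin{cases}
      c_{a_j}(\xi)&\text{if }\xi\in Z,\\
      \pi_{c_\beta(\xi),\varepsilon_j}(c_{a_j}(\xi))&\text{otherwise.}
    \end{cases}
  \]
  Then $c_j^\beta\geq c_\beta$ on $L_\varepsilon$, that is,
  \begin{equation}\label{eq: cover}
    z\cap I_{c_\beta}\subseteq I_{c_j^\beta}.
  \end{equation}
  For $\vec\beta\in(S')^{n+1}$, let $G^{\vec\beta}$ be the filter obtained from $G$ by replacing $c_{a_j}$ with $c_j^{\beta_j}$ for each $j\leq n$.

  Each $G^{\vec\beta}$ is $\P$-generic over $V$. To see this, let $W=V[\langle c_\alpha\mid\alpha\notin u\rangle]$. This model has no new sequences of ordinals of length less than $\nu$, so $\Fn(u\times\lambda,\omega,\nu)$ is the same in $V$ and in $W$. The functions $c_{\beta_j}$ lie in $W$, so the passage from $G$ to $G^{\vec\beta}$ is induced by an automorphism of this poset that lies in $W$. Genericity now follows from the product lemma. By the choice of $Z$, we also have $p\in G^{\vec\beta}$.

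  \smallskip
  \emph{Step 3: extending the cocycle.}
  We apply Lemma \ref{lemma: subdivide} with $Y=X_{S'}$, writing vertices as pairs $(j,\beta)$ with $\beta\in S'$. Set $\iota(*,\beta)=\beta$, and set $\iota(j,\beta)=a_j$ for $j\leq n$. Say that $\vec\beta\in(S')^{n+1}$ \emph{fits} a tuple $\vec v$ if $\beta_j=\beta$ for every colored vertex $(j,\beta)$ in $\vec v$. Every admissible tuple is fit by some $\vec\beta$.

  Given an admissible $(n+1)$-tuple $\vec v$, choose $\vec\beta$ fitting it, and evaluate the name $\dot\varphi_{\iota(v_0),\dots,\iota(v_n)}$ at $G^{\vec\beta}$. Let $\tilde\varphi_{\vec v}$ be the restriction of the result to the intersection of $z$ with the labels in $\vec v$. By \eqref{eq: free}, this does not depend on the choice of $\vec\beta$, and it agrees with $\varphi$ when no vertex in $\vec v$ is colored.

  Requirement (1) of Lemma \ref{lemma: subdivide} is immediate. For (2), let $\vec v$ be an admissible $(n+2)$-tuple, and choose $\vec\beta$ fitting it. Then $\vec\beta$ fits every $\vec v^{\,i}$, so all of the terms $\tilde\varphi_{\vec v^{\,i}}$ come from the single cocycle obtained by evaluating $\dot\varphi$ at $G^{\vec\beta}$. By \eqref{eq: cover}, the identity satisfied by that cocycle at $(\iota(v_0),\dots,\iota(v_{n+1}))$ holds at every point of $z$ that lies in all of the labels in $\vec v$. This gives (2).

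  For (3), suppose that every vertex in $\vec v$ is colored. Then $(\iota(v_0),\dots,\iota(v_n))\in u^{n+1}$. Since $p\in G^{\vec\beta}$, the value of the corresponding name is supported in $Z\times\omega$, which is disjoint from $z$. So $\tilde\varphi_{\vec v}=0$.

  Lemma \ref{lemma: subdivide} now shows that the restriction of $\varphi$ to $X_{S'}$ is a coboundary over $z$, as required.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem C]
  We force over $\mathrm{L}$. Set $\nu_0=\omega$ and $\nu_{m+1}=\nu_m^{+\omega+1}$. Let $\langle\P_m,\dot{\mathbb{Q}}_m\mid m<\omega\rangle$ be the full-support iteration, with limit $\P_\omega$, in which $\dot{\mathbb{Q}}_m$ names the poset
  \[
    \Fn(\nu_{m+1}\times\nu_{m+1},\omega,\nu_m)
  \]
  of the extension by $\P_m$.

  The usual counting of nice names shows, by induction on $m$, that $\P_m$ preserves cofinalities and forces both $\nu_m^{<\nu_m}=\nu_m$ and $\mathsf{GCH}$ at all cardinals $\geq\nu_m$. It also shows that $\P_{m+1}$ forces $2^{\nu_m}=\nu_{m+1}$. Applying Theorem \ref{thm: step} inductively, we see that $\P_{m+1}$ forces $\I_{\nu_{m+1}}$ to have an acyclic subfamily of size $\nu_m^{+\omega}<\nu_{m+1}$. Note that this conclusion is exactly the hypothesis needed at the next stage.

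  The remainder of the iteration after $\P_{m+1}$ is $\nu_{m+1}$-closed. In the extension by $\P_\omega$, we therefore have $\beth_m=\nu_m$ for all $m<\omega$. By Lemma \ref{lemma: witness}, we also have $\dlim^n\A_{\nu_{m+1}}=0$ there for all $m<\omega$ and $n>0$. Hence $\dlim^n\A_\lambda=0$ for all $n>0$ and all infinite $\lambda<\beth_\omega$.

  Finally, a set-forcing extension of $\mathrm{L}$ contains no inner model with a measurable cardinal. By Theorem B, we have $\dlim^3\A_{\beth_\omega}\neq0$ in our model, and so $\dlim^3\A_\lambda\neq0$ for all $\lambda\geq\beth_\omega$.
\end{proof}

We close with two limitations of our results. First, Theorem A concerns degree three, while in degree one the vanishing of $\dlim^1\A_\lambda$ does not depend on $\lambda$. We have not determined which of these two behaviors occurs in degree two. Second, Theorem B and Remark \ref{remark: strength} give only lower bounds. The proof of Theorem A uses $2^\mu=\mu^+$ in an essential way, to enumerate ${}^\mu\omega$ with initial segments of size $\mu$. It therefore leaves open whether a large enough failure of the singular cardinal hypothesis can allow all of the higher derived limits of $\A_{\beth_\omega}$ to vanish in the presence of $\square_{\beth_\omega}$.

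\end{document}
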